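# A direct proof that binary asymmetric channels are metrizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qureshi proved the Firer–Walker conjecture that maximum likelihood decoding on the binary asymmetric channel coincides, ties included, with nearest neighbour decoding for some metric. We show in a few lines that
$$d(x,y)=2-P(\bar x\mid x)\,P(x\mid y)\qquad(x\ne y)$$
is such a metric, where $\bar x$ is the bitwise complement of $x$. We also give a short, independent proof of Qureshi's metrizability criterion for general channels, and treat the boundary case of the Z-channel.

## 1. Introduction

A *channel* on a finite set $X$ is given by the probabilities $P(x\mid y)$ of receiving $x$ when $y$ is sent. A metric $d$ on $X$ is *matched* to the channel if
$$
d(x,y)\le d(x,z)\iff P(x\mid y)\ge P(x\mid z)\qquad\text{for all }x,y,z\in X. \tag{M}
$$
Equivalently, for every code $C\subseteq X$ and every received word, the set of nearest codewords equals the set of most likely codewords. This is the strong notion of matching used in [Q]. A channel is *metrizable* if it has a matched metric.

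The binary asymmetric channel $\mathrm{BAC}^n(p,q)$ has $X=\{0,1\}^n$ and $P(x\mid y)=\prod_i P(x_i\mid y_i)$, where
$$
P(1\mid0)=p,\qquad P(0\mid0)=1-p,\qquad P(0\mid1)=q,\qquad P(1\mid1)=1-q.
$$

**Theorem 1.** *Let $n\ge1$, $p,q>0$ and $p+q<1$. Then*
$$
d(x,x)=0,\qquad d(x,y)=2-P(\bar x\mid x)\,P(x\mid y)\quad(x\neq y) \tag{1}
$$
*defines a metric matched to $\mathrm{BAC}^n(p,q)$.*

The existence of a matched metric for these $p,q$ is the main theorem of Qureshi [Q, Theorem 2].

### Previous results

Firer and Walker [FW] conjectured the existence of a matched metric and verified it for $n=2,3$. They observed that symmetry is the only real obstacle, since the triangle inequality can be forced by squeezing all nonzero distances into a short interval. We use their idea, with the interval $[1,2]$ as in D'Oliveira and Firer [DF]. Poplawski [P] proved a weaker form of the conjecture, in which the metric may break ties.

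Qureshi [Q] proved the full conjecture in four steps:

1. Construct height functions on "colored posets" by induction.
2. Deduce a metrizability criterion in terms of cycles in a digraph on pairs of words.
3. Reduce to cyclic sequences of words by a minimal-cycle argument.
4. Exclude the bad sequences by a telescoping product.

The shortest earlier route I know is implicit in Cotardo and Ravagnani [CR], who work with $p\le q<1/2$. They put $\gamma=\log_{q/(1-p)}\bigl(p/(1-q)\bigr)$ and define an asymmetric *discrepancy* $\delta$, which weights the two kinds of bit error by $\gamma$ and $1$. By expanding the likelihood in the four counts of coordinate types, they show that $\delta$ gives maximum likelihood decoding [CR, Lemma 1.4, Theorem 2.5]. Identities between these counts then show that subtracting $(\gamma-1)$ times the weight of the received word gives a symmetric function $\hat\delta$ [CR, Lemma 2.9, Proposition 2.10].

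Neither $\delta$ nor $\hat\delta$ is a metric in general, and [CR] lists the explicit description of the matched metrics as an open problem. However, shifting and squeezing $\hat\delta$ and resetting its diagonal to zero does give a matched metric. I therefore count this as a known proof.

### What is new

The contribution is formula (1) and its proof. Multiplying the likelihood by $P(\bar x\mid x)$ makes it symmetric by inspection and keeps it in $[0,1]$. This removes all four steps of [Q]. It also removes the logarithms, the coordinate counts and their identities, and the final rescaling needed on the route through [CR]. The proof uses only the definitions.

Section 2 is the entire proof of Theorem 1. Section 3 proves the other main result of [Q], the general criterion, with a single count in place of colored posets. Section 4 treats the remaining values of $p$ and $q$.

## 2. Proof of Theorem 1

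*Symmetry.* We have
$$
P(\bar x\mid x)\,P(x\mid y)=\prod_{i=1}^n P(\bar x_i\mid x_i)\,P(x_i\mid y_i).
$$
If $x_i=y_i$, exchanging $x$ and $y$ does not affect the $i$-th factor. If $x_i\ne y_i$, that factor is $pq$ both before and after the exchange. So $d(x,y)=d(y,x)$.

*Positivity and the triangle inequality.* Distances between distinct words lie in $[1,2]$. Hence $d(x,z)\le 2\le d(x,y)+d(y,z)$ if $y\notin\{x,z\}$, and the triangle inequality is trivial otherwise.

*Matching.* Fix $x$. The number $P(\bar x\mid x)$ is positive and does not depend on $y$, so (1) gives (M) whenever $y,z\neq x$. The word $x$ itself is the unique minimizer of $d(x,\cdot)$. It is also the unique maximizer of $P(x\mid\cdot)$, because
$$
P(0\mid0)=1-p>q=P(0\mid1),\qquad P(1\mid1)=1-q>p=P(1\mid0).
$$
So (M) also holds when $y=x$ or $z=x$. ∎

**Remarks.**

1. The same proof works if each coordinate has its own parameters $p_i,q_i>0$ with $p_i+q_i<1$.

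2. The symmetry step is the classical fact that two-state Markov chains, and hence their products, satisfy detailed balance. Here the stationary weight of $x$ is proportional to $1/P(\bar x\mid x)$. The cyclic identities in [P] and [Q] are Kolmogorov's cycle condition for the same property (see [K]). Using detailed balance directly is what makes cycles unnecessary.

3. In the notation of [CR], the product in (1) equals $(p(1-p))^n\,(q/(1-p))^{\hat\delta(x,y)}$. So $d$ orders pairs of distinct words as $\hat\delta$ does, although the proof never needs this evaluation.

## 3. The general criterion

Call a channel *reasonable* if $P(x\mid x)>P(x\mid y)$ for all $y\ne x$. This is necessary for (M), and it is a standing assumption in [Q].

Let $G$ be the digraph whose vertices are the two-element subsets of $X$, and whose edges are given, for distinct $x,y,z$, by
$$
\{x,y\}\to\{x,z\}\iff P(x\mid y)\le P(x\mid z).
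$$
As in [Q], a *cycle* is a closed directed walk.

**Theorem 2** ([Q, Theorem 1]). *A reasonable channel is metrizable if and only if the reverse of every cycle of $G$ is also a cycle of $G$.*

*Proof.* Suppose $d$ is matched, and regard it as a function on the vertices of $G$. For distinct intersecting pairs $u,v$, condition (M) says that $u\to v$ if and only if $d(u)\ge d(v)$. So $d$ is constant on every cycle, and every edge of the cycle can be reversed.

Conversely, suppose that every cycle can be reversed. Let $N$ be the number of vertices of $G$, and let $R(u)$ be the set of vertices reachable from $u$, including $u$. Put
$$
d(x,x)=0,\qquad d(x,y)=1+\frac{|R(\{x,y\})|}{N}\quad(x\ne y).
$$
This function is symmetric with off-diagonal values in $[1,2]$, so it is a metric. For distinct $x,y,z$, write $u=\{x,y\}$ and $v=\{x,z\}$.

- If $P(x\mid y)=P(x\mid z)$, then $u\to v\to u$. So $R(u)=R(v)$ and $d(x,y)=d(x,z)$.
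- If $P(x\mid y)<P(x\mid z)$, then $u\to v$, so $R(v)\subseteq R(u)$. This edge cannot be reversed, so it lies on no cycle, and therefore $u\notin R(v)$. The inclusion is thus strict, and $d(x,y)>d(x,z)$.

This proves (M) for distinct $x,y,z$. The case $y=z$ is trivial, and the cases $y=x$ and $z=x$ follow because the channel is reasonable. ∎

Counting the elements reachable from a point is the standard way to represent a finite preorder numerically. The link between channel metrization and order extension, in the form of Suzumura's theorem, was noted by Poplawski [P]. He used a linear extension, which breaks ties. The count above preserves them.

## 4. The remaining parameters

If $p+q\ge1$, then $P(0^n\mid0^n)\le P(0^n\mid1^n)$, so no metric is matched. If $p=q=0$, the discrete metric is matched. Up to exchanging the symbols $0$ and $1$, this leaves the Z-channel $p=0<q<1$.

Firer and Walker [FW] proved by induction on $n$ that the Z-channel has a matched metric, and [Q] quotes this result. The convention matters here. The pairwise condition in [FW] imposes (M) only when $P(x\mid y)$ and $P(x\mid z)$ are not both zero. With that convention, the result follows from Theorem 1. Without it, the statement is false.

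**Proposition 3.** *Let $0<q<1$ and consider $\mathrm{BAC}^n(0,q)$.*

*(a) For all sufficiently small $\varepsilon>0$, the metric (1) of $\mathrm{BAC}^n(\varepsilon,q)$ satisfies (M) for $\mathrm{BAC}^n(0,q)$ whenever the two likelihoods are not both zero.*

*(b) If $n\ge2$, no metric satisfies (M) for all triples.*

*Proof.* (a) Write $P_\varepsilon$ for the likelihoods of $\mathrm{BAC}^n(\varepsilon,q)$, and $|x|$ for the Hamming weight. By continuity, the finitely many strict inequalities $P_0(x\mid y)>P_0(x\mid z)$ remain true for $P_\varepsilon$ when $\varepsilon$ is small.

If $P_0(x\mid y)>0$, then $x\le y$ coordinatewise, and
$$
P_\varepsilon(x\mid y)=(1-q)^{|x|}\,q^{|y|-|x|}\,(1-\varepsilon)^{n-|y|}.
$$
Hence a tie $P_0(x\mid y)=P_0(x\mid z)>0$ forces $|y|=|z|$, and remains a tie for every $\varepsilon$. Now apply Theorem 1 with $\varepsilon<1-q$ sufficiently small.

(b) Pad the words below with $n-2$ zeros, which changes no likelihood. We have
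$$
\begin{aligned}
P(00\mid01)&=q>q^2=P(00\mid11),\\
P(11\mid00)&=0=P(11\mid01),\\
P(01\mid11)&=q(1-q)>0=P(01\mid00).
\end{aligned}
$$
Condition (M) would give $d(00,01)<d(00,11)=d(01,11)<d(00,01)$, a contradiction. ∎

So for $n\ge2$, Theorem 1 covers every metrizable $\mathrm{BAC}^n(p,q)$ except the noiseless channel.

## References

Theorem numbers refer to the arXiv versions.

[CR] G. Cotardo and A. Ravagnani, *Parameters of codes for the binary asymmetric channel*, arXiv:2011.08101.

[DF] R. G. L. D'Oliveira and M. Firer, *Channel metrization*, arXiv:1510.03104.

[FW] M. Firer and J. L. Walker, *Matched metrics and channels*, IEEE Trans. Inform. Theory 62 (2016), no. 3; arXiv:1506.03782.

[K] F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley, 1979, Chapter 1.

[P] A. Poplawski, *On matched metric and channel problem*, arXiv:1606.02763.

[Q] C. M. Qureshi, *Matched metrics to the binary asymmetric channels*, arXiv:1606.09494.
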